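# Diameter in random graphs with arbitrary degrees at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diameter of a random graph with prescribed degrees is usually computed one regime at a time, under assumptions on the tail of the degree distribution. We show that, when all degrees are at least 3, a single formula gives it up to an absolute additive constant. Let $\ell$ be the total degree, and let $k_n$ be the number of iterations of the size-biased generating function needed to bring $1-\sqrt{(\log n)/\ell}$ below $1/n$. For the uniformly random simple graph, $2k_n+O(1)$ is an upper bound for every graphical degree sequence, and it is the true value under a mild condition on the largest degrees. For the configuration model it is the true value for every degree sequence. In particular, minimum degree $d$ forces diameter at most $\log_{d-1}(n\log n)+O(1)$. This proves a conjecture of Addario-Berry and Crudele in a sharp form.

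## 1. Introduction and results

This paper determines the diameter of two models with prescribed degrees, the *uniform random graph* and the *configuration model*. We assume no limiting degree distribution, no power law and no moment bound. This section defines the models and states the results.

"With high probability" (whp) means with probability $1-o(1)$ as $n\to\infty$, uniformly over the degree sequences considered. A disconnected graph has infinite diameter.

### 1.1. Uniform random graph and main result

Let $\mathbf d=(d_1,\dots,d_n)$ be a sequence of integers with minimum $d_{\min}\ge3$, maximum $\Delta$ and even sum $\ell$. Writing $g^k$ for the $k$-th iterate of $g$, define
$$
g(x)=\sum_{v=1}^n\frac{d_v}{\ell}\,x^{d_v-1},\qquad 
k_n=\min\Big\{k\ge 0:\ g^{k}\Big(1-\sqrt{\tfrac{\log n}{\ell}}\Big)\le\frac1n\Big\}.
$$
If $\mathbf d$ is graphical, let $\mathrm{UG}_n$ be uniformly distributed over the simple graphs on $[n]$ with these degrees, and let $J$ be the sum of the $\Delta$ largest degrees.

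**Theorem 1.1 (Diameter of the uniform random graph).** *There is an absolute constant $C$ such that, for every graphical $\mathbf d$ with $d_{\min}\ge3$, whp*
$$\operatorname{diam}(\mathrm{UG}_n)\le 2k_n+C .$$
*If moreover $J\le \ell/20$, then whp $\operatorname{diam}(\mathrm{UG}_n)\ge 2k_n-C$.*

The condition on $J$ holds if $\Delta^2\le\ell/20$. It also holds for large $n$ if the degrees are uniformly integrable, and so for all power laws with exponent $\tau>2$.

Some condition is needed for the lower bound. If one vertex has degree $n-1$ and all others have degree 4, the diameter is 2, while $k_n=\log_3\log n+O(1)$. The error is never of larger order, since $J>\ell/20$ implies $k_n\le\log_2\log n+O(1)$ by (2.4) and Lemma 2.1.

**Corollary 1.2 (Regular graphs are extremal).** *There is an absolute constant $C$ such that, for every $d\ge3$ and every graphical $\mathbf d$ with $d_{\min}\ge d$, whp*
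$$\operatorname{diam}(\mathrm{UG}_n)\le\log_{d-1}(n\log n)+C .$$

For fixed $d$, the random $d$-regular graph has diameter $\log_{d-1}(n\log n)+O(1)$ [3], so only the value of $C$ can be improved.

### 1.2. Configuration model and main result

Give $d_v$ half-edges to each vertex $v$ and pair all half-edges uniformly at random. The resulting multigraph is the configuration model $\mathrm{CM}_n$.

**Theorem 1.3 (Diameter of the configuration model).** *There is an absolute constant $C$ such that, for every $\mathbf d$ with $d_{\min}\ge3$, whp $|\operatorname{diam}(\mathrm{CM}_n)-2k_n|\le C$.*

We evaluate $k_n$ in two classical settings. Let $\nu=g'(1)$.

**Corollary 1.4 (Explicit asymptotics).** *Suppose that a fraction of the vertices, bounded away from zero, has degree $d_{\min}\geq 3$. The following hold whp in both models, with error terms depending only on the constants in the assumptions.*

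*(a) If $\sum_v d_v^{2+\gamma}=O(n)$ for some $\gamma\in(0,1]$, then*
$$\operatorname{diam}=\frac{\log n}{\log\nu}+\Big(\frac2{\log(d_{\min}-1)}-\frac1{\log\nu}\Big)\log\log n+O(1).$$

*(b) If $\tau\in(2,3)$ and $\#\{v:d_v\ge x\}\asymp nx^{1-\tau}$ for $1\le x\le\Delta$, then, whatever the cutoff $\Delta$,*
$$\operatorname{diam}=\frac{\log (n/\log n)}{\log\nu}+\frac{2\log\log\Delta}{|\log(\tau-2)|}+\frac{2\log\log n}{\log(d_{\min}-1)}+O(1).$$

### 1.3. Structure of the paper and heuristics

Mark each half-edge with probability $\sigma=\sqrt{(\log n)/\ell}$. In the branching process approximation, $g^k(1-\sigma)$ is the probability that a half-edge sees no mark in its $k$-th generation. So $k_n$ is the radius at which even the worst of the $n$ vertices sees a mark. At this radius the smallest ball has about $(\log n)/\sigma=\sqrt{\ell\log n}$ half-edges. Two sets of this size fail to be adjacent with probability $n^{-\Theta(1)}$, which is the borderline for $n^2$ pairs.

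There are two difficulties. First, $k_n$ can be of order $\log n$, so the relative errors must be summable over the generations, for an arbitrary $g$. Second, $\mathrm{UG}_n$ differs from $\mathrm{CM}_n$ when degrees are large, because a hub can be joined to each vertex only once.

Section 2 reduces the theorems to five statements. Section 3 contains three switching estimates. Section 4 proves the lower bound, Sections 5 and 6 the upper bound, and Section 7 the corollaries.

### 1.4. Links to the literature and comments

Our starting point is the work of Caravenna, Garavaglia and van der Hofstad [4]. For power laws with $\tau\in(2,3)$, they found the constant in front of $\log\log n$ in the diameter of $\mathrm{CM}_n$ and of preferential attachment graphs. They asked whether the fluctuations are tight, and what happens for truncated degrees. Theorem 1.3 and Corollary 1.4(b) answer both questions for $\mathrm{CM}_n$, and Theorem 1.1 gives the same answers for $\mathrm{UG}_n$. The division into periphery and core, the use of thin trees, and the bound on collisions come from [4].

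Fernholz and Ramachandran [5] found the coefficient of $\log n$ for convergent degree distributions. Much finer results are known for regular graphs [3] and for Erdős–Rényi graphs [13]. Typical distances for infinite-variance and truncated degrees are studied in [8, 9]. Results for $\mathrm{CM}_n$ pass to $\mathrm{UG}_n$ by conditioning when $\sum_v d_v^2=O(\ell)$, but otherwise the probability of simplicity is not bounded away from zero [10].

For arbitrary degrees, only orders of magnitude were known. Addario-Berry and Crudele [1] proved that $\operatorname{diam}(\mathrm{UG}_n)\le62\log n$ whp when $d_{\min}\ge3$. They conjectured the bound $(1+o(1))\log_{d-1}n$ when $d_{\min}\ge d$ [1, Conjecture 3], which Corollary 1.2 proves. Addario-Berry, Reed and Yap [2] bound the diameter of the giant component for general sequences. They too treat separately the case in which $J$ is of order $\ell$.

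We use switchings in the style of McKay [11]. Lemma 3.1 is a half-edge version of the estimates of Gao and Ohapkin [6], from whom we take the parameter $J$. The product used in Section 5.3 adapts a classical branching process martingale; see Grey [7]. All the estimates we need are proved below, apart from standard tail inequalities.

We do not treat vertices of degree 1 or 2, or preferential attachment. We also leave open whether $\operatorname{diam}(\mathrm{UG}_n)$ is concentrated in a bounded window when $J>\ell/20$.

## 2. General structure of the proofs

Write $L=\log n$ and $\sigma=\sqrt{L/\ell}$. The symbols $c,C$ denote positive absolute constants that may change from line to line. We assume that $n$ is large and omit integer parts. For a vertex set $S$, let $\operatorname{vol}(S)=\sum_{v\in S}d_v$. The ball of radius $k$ around $v$ is $B_k(v)$, the set of neighbors of $v$ is $\Gamma(v)$, and $\Gamma[v]=B_1(v)$.

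Both models come from a uniform pairing of the half-edges, conditioned on simplicity in the case of $\mathrm{UG}_n$. For a partial pairing $F$ of positive probability, $\mathbb P_F$ is the law of the pairing given that it contains $F$. Half-edges not covered by $F$ are *free*. An exploration repeatedly chooses a free half-edge, as a function of the past, and reveals its partner. The conditional law given the past is then $\mathbb P_F$, where $F$ consists of the revealed pairs.

### 2.1. The two time scales

The functions
$$\Psi(p)=1-g(1-p),\qquad \Lambda(s)=-\log g(e^{-s})$$
are increasing and concave, and vanish at 0. Since $d_{\min}\ge3$,
$$\Psi(p)\ge2p-p^2,\qquad\Lambda(s)\ge2s,\tag{2.1}$$
$$\frac13\sum_v\frac{d_v}\ell\min(1,pd_v)\le\Psi(p)\le\sum_v\frac{d_v}\ell\min(1,pd_v).\tag{2.2}$$
In particular $\Psi(p)\ge\frac32p$ for $p\le\frac12$. For $f\in\{\Psi,\Lambda\}$, concavity gives $f(\theta x)\ge\theta f(x)$ when $\theta\le1$. By induction,
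$$x_{j+1}\ge\theta_jf(x_j)\text{ and }\theta_j\le1\text{ for all }j\quad\Longrightarrow\quad x_j\ge\theta_0\cdots\theta_{j-1}f^j(x_0).\tag{2.3}$$
The same holds with all three inequalities reversed. Define
$$k_{\rm core}=\min\{k:\Psi^k(\sigma)\ge\tfrac12\},\qquad k_{\rm per}=\min\{k:\Lambda^k(\log2)\ge L\}.$$
These count the iterations of $g$ from $1-\sigma$ to $\frac12$, and from $\frac12$ to $\frac1n$. By monotonicity and (2.1),
$$k_n\le k_{\rm core}+k_{\rm per}\le k_n+1,\qquad k_{\rm per}\le\log_2L+2.\tag{2.4}$$

The difference between the models is measured by two parameters:
$$
\eta=0,\ \ \varepsilon=\ell^{-1/3}\quad\text{for }\mathrm{CM}_n;\qquad 
\eta=\frac\Delta\ell,\ \ \varepsilon=\frac J\ell+\ell^{-1/3}\quad\text{for }\mathrm{UG}_n .
$$
For $\mathrm{UG}_n$, let $h$ be a vertex of degree $\Delta$, and set
$$d_*=\frac{J}{2\Delta},\qquad H=\{y:d_y\ge d_*\}.$$
Among the $\Delta$ vertices of largest degree, those outside $H$ have volume at most $J/2$. Hence $\operatorname{vol}(H)\ge J/2$.

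The next lemma shows that a relative error of order $\varepsilon$ per generation is harmless.

**Lemma 2.1.** *In both models $\varepsilon k_{\rm core}\le C$. For $\mathrm{UG}_n$, $k_{\rm core}\le C\log(2\ell/J)$.*

*Proof.* By (2.1), $k_{\rm core}\le C\log\ell$, so it suffices to prove the second claim. We have $\Psi(\sigma)\ge\eta/3$. Indeed, this follows from (2.2) if $\Delta\sigma\ge1$, and otherwise $\eta<1/(\sigma\ell)\le\sigma$. Restricting (2.2) to $H$ gives
$$\Psi^2(\sigma)\ge\Psi(\eta/3)\ge\frac13\cdot\frac J{2\ell}\cdot\frac J{6\ell}.$$
Each further iteration gains a factor $3/2$ until $1/2$ is reached. ∎

### 2.2. Lower bound

Here the model is $\mathrm{CM}_n$, or $\mathrm{UG}_n$ with $J\le\ell/20$. The lower bound follows by applying one statement twice.

**Statement 2.2 (Remote vertices).** *There is an absolute constant $C_0$ with the following property. Let $F$ be a partial pairing and let $S$ be a vertex set containing all its endpoints. Suppose that*
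$$|F|\le2\sigma\ell,\qquad|S|\le2\sigma\ell,\qquad\operatorname{vol}(S)\le6\ell\,\Psi(\sigma).$$
*Then, with $\mathbb P_F$-probability at least $1-n^{-2}$, some vertex is at distance at least $k_n-C_0$ from $S$.*

*Proof of the lower bounds in Theorems 1.1 and 1.3.* Let $k=k_n-C_0-1$. We may assume that $k\ge1$.

Put each vertex $v$ in a random set $S$ with probability $\min(1,\sigma d_v)$, independently of everything else. Then $\mathbb E|S|\le\sigma\ell$, and by (2.2),
$$\mathbb E\operatorname{vol}(S)\le3\ell\Psi(\sigma),\qquad\operatorname{Var}\operatorname{vol}(S)\le\sum_{d_v\le1/\sigma}\sigma d_v^3\le3\ell\Psi(\sigma)/\sigma.$$
Since $\ell\sigma\Psi(\sigma)\ge L$, Chebyshev's inequality shows that whp $S$ satisfies the hypotheses of Statement 2.2 with $F=\varnothing$. So whp some ball $B_k(u)$ misses $S$. Given the graph, a ball of volume at least $2\sigma\ell$ misses $S$ with probability at most $e^{-2\sigma^2\ell}=n^{-2}$. Therefore whp some vertex $u$ has $\operatorname{vol}(B_k(u))<2\sigma\ell$.

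Now fix $u$ and reveal all pairs with a half-edge in $B_{k-1}(u)$. This determines $B_k(u)$. If its volume is less than $2\sigma\ell$, Statement 2.2 applies with $S=B_k(u)$. By a union bound, whp every such $u$ has a vertex $v$ at distance at least $k+1$ from $B_k(u)$. Then $\operatorname{dist}(u,v)\ge2k+1$. ∎

### 2.3. Upper bound

The first statement holds in both models for all degrees. Set $D=L^7$.

**Statement 2.3 (Leaving the periphery).** *For every constant $K$ there is a constant $C_K$ such that whp, for every vertex $v$:*

*(a) if $r\le3\log_2L$ and all degrees in $B_{r+1}(v)$ are at most $D$, then $B_r(v)$ spans at most $|B_r(v)|$ edges;*

*(b) $\operatorname{vol}(B_{k_{\rm per}+C_K}(v))\ge KL$.*

Call the model *tame* if it is $\mathrm{CM}_n$, or $\mathrm{UG}_n$ with $J\le10^{-5}\ell$. Set
$$N=\frac{32L}{\max(\sigma,\eta)}\le32\sqrt{\ell L}.$$

**Statement 2.4 (Large balls are close).** *In a tame model, whp, any two vertices whose balls of radius $k$ both have volume at least $N$ are at distance at most $2k+4$.*

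**Statement 2.5 (Growth through the core).** *In a tame model, whp, $\operatorname{vol}(B_{k_n+C}(v))\ge N$ for every $v$.*

**Statement 2.6 (Dominant hubs).** *In $\mathrm{UG}_n$ with $J>10^{-5}\ell$, whp every vertex is within distance $k_{\rm per}+C$ of $h$.*

Statements 2.4 and 2.5 give the upper bound $2k_n+C$ for tame models. Statement 2.6 and (2.4) give it in the remaining case.

## 3. Switching estimates

**Lemma 3.1 (One more pair).** *Consider $\mathrm{CM}_n$, or $\mathrm{UG}_n$ with $J\le\ell/20$. Let $F$ have $t\le\ell/10$ pairs, and let $a\ne b$ be free half-edges at vertices $x$ and $y$. Then*
$$\mathbb P_F(a\text{ is paired to }b)\le\min\{2,\ 1+8\varepsilon+4t/\ell\}/\ell.\tag{3.1}$$
*If $x\ne y$ and $F$ does not join $x$ to $y$, then*
$$\mathbb P_F(a\text{ is paired to }b)\ge\frac{1-4\varepsilon}{\ell\,(1+\eta\min(d_x,d_y))}.\tag{3.2}$$

*Proof.* Call the probability $p$. In $\mathrm{CM}_n$, $p=1/(\ell-2t-1)$ and both bounds hold. Consider $\mathrm{UG}_n$.

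Take a simple pairing containing $F$ and $ab$. Choose one of its ordered pairs $(a',b')$, not in $F$, whose half-edges lie at vertices $z\notin\Gamma[x]$ and $w\notin\Gamma[y]$. Closed neighborhoods have volume at most $J+\Delta\le2J$, so there are at least $\ell-2t-4J$ choices. Replace $ab,a'b'$ by $aa',bb'$. The result is simple, contains $F$, and determines both the original pairing and the choice. Hence
$$p\le(\ell-2t-4J)^{-1},\tag{3.3}$$
which implies (3.1).

For (3.2), let $z$ and $w$ be the vertices carrying the partners $a'$ and $b'$ of $a$ and $b$. If $y\notin\Gamma(x)$ and $w\notin\Gamma[z]$, replacing $aa',bb'$ by $ab,a'b'$ gives a simple pairing. Each result arises at most $\ell$ times. Therefore
$$\ell p\ge1-\mathbb P_F(y\in\Gamma(x))-\mathbb P_F(z\ne y,\ w\in\Gamma[z]).$$
The first probability on the right is at most $d_xd_yp$, by symmetry among the free half-edges of a vertex.

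For the second, reveal $a'$. By (3.3), $w=z$ has conditional probability at most $2\Delta/\ell$. Then reveal the other pairs at $z$. If $b$ is still free, (3.3) with at most $t+\Delta$ pairs shows that $w\in\Gamma(z)$ has conditional probability at most $2J/\ell$. Thus $p(\ell+d_xd_y)\ge1-4J/\ell$, and $d_xd_y\le\ell\eta\min(d_x,d_y)$ gives (3.2). ∎

The next two lemmas need no condition on $J$.

**Lemma 3.2 (Small subgraphs away from hubs).** *Let $F$ be a partial pairing that forms a connected multigraph on a vertex set $U$, with $|F|\le|U|+1$ and $\operatorname{vol}(U)\le\ell^{1/4}$. In both models,*
$$\mathbb P\big(F\text{ is present, and }\operatorname{vol}(\Gamma[x])\le\ell^{1/4}\text{ for all }x\in U\big)\le(7/\ell)^{|F|}.$$

*Proof.* This is immediate for $\mathrm{CM}_n$. For $\mathrm{UG}_n$ we may assume that $F$ is simple. No subgraph of $F$ has minimum degree 3, since such a subgraph would have at least two more edges than vertices. So we can order $U$ in such a way that each vertex has at most two earlier neighbors in $F$. List the edges of $F$ in the order of their later endpoints.

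Start from a pairing in the event, and remove the edges of $F$ in this order. To remove $xy$, where $y$ is the later endpoint, switch it as in the proof of (3.3) with an ordered pair at vertices $z\notin\Gamma[x]\cup U$ and $w\notin\Gamma[y]\cup U$. Here the neighborhoods are those of the current graph. Among the vertices of $U$, this changes only the neighborhoods of $x$ and $y$, each by one vertex.

Before this switching, $y$ has acquired at most one new neighbor. As $\Delta<n\le\ell/3$, we have $\operatorname{vol}(\Gamma[y])\le\ell^{1/4}+\ell/3$. In a simple graph, any $q$ vertices have volume at most $\ell/2+\binom q2$, so $\operatorname{vol}(\Gamma[x])\le\ell/2+\ell^{1/2}$. There are therefore at least $\ell/7$ choices at each switching.

The final pairing determines the original one and all choices, by undoing the switchings in reverse order. The bound follows. ∎

**Lemma 3.3 (Large degrees are preferred).** *Consider a uniform simple graph with any graphical degrees $r_y\in[0,\Delta]$ of sum at most $\ell$. Let $x$ be a vertex, and let $Y\not\ni x$ be a set such that $r_z\ge r_y$ whenever $z\in Y$ and $y\notin Y\cup\{x\}$. Put $V=\sum_{z\in Y}r_z$ and $X=|\Gamma(x)\cap Y|$. Then, for $0\le i<r_x$,*
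$$(r_x-i)(V-i\Delta)\,\mathbb P(X=i)\le(i+1)\,\ell\,\mathbb P(X=i+1).\tag{3.4}$$
*In particular,*
$$\mathbb P(X\ge1)\ge\frac{r_xV}{\ell+r_xV}.\tag{3.5}$$

*Proof.* Fix $z\in Y$, $y\notin Y\cup\{x\}$, and a set $A$ of $r_x-1$ vertices other than $x,y,z$. Take a graph with $\Gamma(x)=A\cup\{y\}$. Choose $w\in\Gamma(z)\setminus\Gamma[y]$ and replace $xy,zw$ by $xz,yw$.

This operation preserves $q=|\Gamma(z)\cap\Gamma[y]|$, and $q<r_y$. There are $r_z-q$ ways to perform it and $r_y-q$ ways to reverse it. Since $(r_y-q)/(r_z-q)\le r_y/r_z$, summing over $q$ gives
$$r_z\,\mathbb P(\Gamma(x)=A\cup\{y\})\le r_y\,\mathbb P(\Gamma(x)=A\cup\{z\}).$$
Summing over $y$, $z$ and all $A$ with $|A\cap Y|=i$ yields (3.4). The case $i=0$ gives (3.5). ∎

## 4. Lower bound

We prove Statement 2.2. We first grow the neighborhood of $S$ for about $k_{\rm core}$ generations. We then find, outside it, a thin tree of depth about $k_{\rm per}$.

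### 4.1. The neighborhood of $S$ grows slowly

Let $S_0=S\cup\{y:d_y>1/\sigma\}$. Then $|S_0|\le3\sigma\ell$, and $\operatorname{vol}(S_0)\le9\ell\Psi(\sigma)$ by (2.2). Let $S_j$ be the set of vertices within distance $j$ of $S_0$. In *round $j$* we reveal the partners of all free half-edges in $S_j$, which determines $S_{j+1}$. Let $Z_j$ be the number of these half-edges when the round begins.

Define $\xi_j=(2/3)^{j/4}$ and
$$q_0=12\Psi(\sigma),\qquad q_{j+1}=(1+\xi_j)\big(1+20(\varepsilon+q_j)\big)\Psi(q_j),$$
up to the first index $m$ with $q_m>1/50$. The $q_j$ grow by a factor at least $3/2$ at each step, so $\sum_{j<m}q_j\le C$. If $m\le k_{\rm core}$, then (2.3) and Lemma 2.1 give $q_m\le C\Psi^{m+1}(\sigma)$, and hence $\Psi^{m+1}(\sigma)\ge c$. So in all cases
$$m\ge k_{\rm core}-C.\tag{4.1}$$

**Lemma 4.1.** *With $\mathbb P_F$-probability at least $1-2n^{-4}$, $Z_j\le q_j\ell$ for all $j<m$.*

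*Proof.* The bound holds for $j=0$. Suppose that it holds up to some $j<m$. Until the end of round $j$, the number of revealed pairs is at most $|F|+\ell\sum_{i\le j}q_i\le4q_j\ell$. By (3.1), each step of the round hits a given $y\notin S_j$ with conditional probability at most
$$\pi_y=(1+8\varepsilon+16q_j)\,d_y/\ell.$$
Note that $\pi_y\le\varepsilon$, because $d_y\le1/\sigma$.

Let $a_y(t)=1-(1-\pi_y)^t$. We claim that all vertices of a given set $Y$ outside $S_j$ are hit within $t$ steps with probability at most $f_t(Y)=\prod_{y\in Y}a_y(t)$. Each step hits only one vertex. So, conditioning on the first step, the claim follows by induction from
$$f_{t-1}(Y)+\sum_{y\in Y}\pi_y\big(f_{t-1}(Y\setminus\{y\})-f_{t-1}(Y)\big)\le f_t(Y).$$
This inequality is obtained by expanding the product, using $a_y(t)=a_y(t-1)+\pi_y(1-a_y(t-1))$.

Let $X_y$ be the indicator that $y$ is hit in round $j$. Then $Z_{j+1}\le\sum_{y\notin S_j}(d_y-1)X_y$. By the claim, the positive exponential moments of this sum are at most those obtained for independent $X_y$ with means $a_y=a_y(q_j\ell)$. Hence the usual Chernoff bound applies, as in [12].

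Put $\beta=1+20(\varepsilon+q_j)$. Since $-\log(1-\pi_y)\le(1+\varepsilon)\pi_y$, concavity gives
$$(d_y-1)a_y\le(d_y-1)(1-e^{-\beta d_yq_j})\le\beta d_y\big(1-e^{-(d_y-1)q_j}\big)\le\beta d_y\big(1-(1-q_j)^{d_y-1}\big).$$
So the total mean is at most $\mu=\beta\ell\Psi(q_j)$, and $\mu\ge12(3/2)^j\sigma\ell$. The summands are at most $1/\sigma$, and $q_{j+1}\ell=(1+\xi_j)\mu$. Thus $Z_{j+1}>q_{j+1}\ell$ has conditional probability at most
$$\exp(-\xi_j^2\mu\sigma/3)\le n^{-4(3/2)^{j/2}}.$$
Summing over $j$ completes the proof. ∎

We perform rounds $0,\dots,m-1$, stopping early if the bound of Lemma 4.1 fails. At most $0.08\ell$ pairs are revealed.

### 4.2. Low-degree vertices survive

Let $n_i$ be the number of vertices of degree $i$. Call $i$ *abundant* if $n_ie^{-i}\ge\ell^{0.8}$. There are at most $L$ abundant degrees.

**Lemma 4.2.** *With $\mathbb P_F$-probability at least $1-3Ln^{-4}$, the bound of Lemma 4.1 holds and, for every abundant $i$, at least $n_ie^{-i}$ vertices of degree $i$ lie outside $S_m$.*

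*Proof.* Let $U$ be the current number of vertices of degree $i$ that are outside $S_0$ and have not been hit. Initially $U=U_0\ge n_i/2$. By (3.1), a step lowers $U$ by one with probability at most $2iU/\ell$.

Let $r=\lceil4L\rceil$ and $\phi(U)=1/((U+1)\cdots(U+r))$. Since $\phi(U-1)=(1+r/U)\phi(U)$, each step multiplies the conditional mean of $\phi(U)$ by at most $1+2ir/\ell$. There are at most $\ell/10$ steps. By Markov's inequality, outside an event of probability $e^{-r}\le n^{-4}$, the final value satisfies $\phi(U)\le e^{r(1+i/5)}\phi(U_0)$. Then
$$U+r\ge e^{-1-i/5}\,U_0\ge2n_ie^{-i},$$
where we used $i\ge3$. As $r\le n_ie^{-i}$, the lemma follows by a union bound. ∎

### 4.3. Proof of Statement 2.2

We work on the event of Lemma 4.2.

Suppose first that $k_{\rm per}\le9$. By (4.1), it suffices to find a vertex at distance at least $m$ from $S$, and we may assume that $m\ge1$. Counting revealed and free half-edges gives $\operatorname{vol}(S_{m-1})\le0.16\ell+Z_{m-1}<\ell$, so such a vertex exists.

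Now let $k=k_{\rm per}-9\ge1$. Define
$$c_0=0,\qquad c_{j+1}=\Lambda(c_j+3),\qquad\rho_i=\frac{i\,n_ie^{-i}}{4\ell}.$$
The numbers $u_j=c_j+3$ satisfy $u_j\ge3\cdot2^j$, and hence $u_{j+1}\le(1+2^{-j-1})\Lambda(u_j)$. By (2.3), concavity and (2.1),
$$c_k\le e\,\Lambda^k(3)\le12\,\Lambda^k(\log2)\le12\cdot2^{-8}L\le L/20.$$
Moreover,
$$e^{-c_{j+1}}=\sum_{i\ge3}\rho_i\,e^{-(i-1)c_j}\cdot4e^{3-2i},\qquad\sum_{i\ge3}4e^{3-2i}<1.$$
So for each $j<k$ there is a degree $i_j$ with
$$\rho_{i_j}\,e^{-(i_j-1)c_j}\ge e^{-c_{j+1}}.\tag{4.2}$$
In particular $\rho_{i_j}\ge n^{-1/20}$. This implies that $i_j\le L$ and that $i_j$ is abundant.

Call a vertex *unused* if it lies outside $S_m$ and all its half-edges are free. A *trial* picks an unused vertex $v$ of degree $i_{k-1}$ and explores its neighborhood breadth-first to depth $k-1$. It requires each step into depth $s$ to hit an unused vertex of degree $i_{k-1-s}$, and it stops at the first violation.

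As long as at least $n_ie^{-i}/2$ vertices of degree $i$ are unused, (3.2) shows that a step requiring degree $i$ succeeds with probability at least $\rho_i$. The product of these bounds over a whole trial is $T_{k-1}^{\,i_{k-1}}$, where
$$T_0=1,\qquad T_{j+1}=\rho_{i_j}T_j^{\,i_j-1}.$$
By (4.2) and induction, $T_j\ge e^{-c_j}$. Also $i_{k-1}c_{k-1}\le\frac32(i_{k-1}-1)c_{k-1}\le\frac32c_k$. So the product is at least $e^{-3c_k/2}\ge n^{-1/10}$. Each factor is at most $1/e$, so a trial has at most $L$ steps.

Perform $\sqrt n$ trials. They use $O(\sqrt nL)=o(\ell^{0.8})$ vertices and pairs, so the estimates above remain valid throughout. All trials fail with probability at most $\exp(-n^{0.4})$.

After a successful trial, $B_{k-1}(v)$ is disjoint from $S_m$. By (4.1) and (2.4),
$$\operatorname{dist}(v,S)\ge k+m\ge k_n-C.$$
The total failure probability is less than $n^{-2}$. ∎

## 5. Upper bound

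### 5.1. Proof of Statement 2.3

(a) If the claim fails for $v$ and $r$, then $B_r(v)$ spans two edges outside a breadth-first tree. Take these edges together with the tree paths from their endpoints to $v$. They form a connected subgraph with $q\le4r+1$ vertices and $q+1$ edges. Its vertices and their neighbors all have degree at most $D$, so Lemma 3.2 applies. The probability that such a subgraph exists is at most
$$\sum_{q\le12\log_2L+1}n^q\,(qD)^{2q+2}\,(7/\ell)^{q+1}\le n^{-1+o(1)}.$$

(b) Let $k=k_{\rm per}+C'$, with $C'$ chosen below. Suppose that (a) holds and that $\operatorname{vol}(B_{k+1}(v))<KL$. Then $B_k(v)$ spans at most one edge outside a breadth-first tree. Each half of that edge is either a half-edge of $v$ or lies in a single branch at $v$.

Since $d_v\ge3$, some half-edge $a$ of $v$ therefore carries a *complete tree* $T$ of height $k$. This means that the vertices at heights $1,\dots,k$ are distinct, and that every half-edge at heights $1,\dots,k-1$ is paired within $T$. Let $Z(T)<KL$ be the number of half-edges at height $k$ that are not paired within $T$.

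Let $W_j$ be the sum of $(7/\ell)^{|T|}e^{-4Z(T)}$ over all possible complete trees of height $j$ carried by a given half-edge, where $|T|$ counts edges. Decomposing at the first edge, and dropping the requirement that vertices be distinct, gives $W_j\le e^{-s_j}$, where
$$s_0=4,\qquad s_{j+1}=\Lambda(s_j)-\log7.$$
By induction $s_j\ge2+2^{j+1}$, so $s_{j+1}\ge(1-2^{-j-1})\Lambda(s_j)$. By (2.3),
$$s_k\ge\tfrac14\Lambda^k(4)\ge2^{C'-2}L.$$
There are at most $nKL$ choices of $(v,a)$. By Lemma 3.2, the event under consideration has probability at most $nKL\,e^{4KL-s_k}$. This is $o(1)$ if $C'$ is large in terms of $K$. ∎

### 5.2. Proof of Statement 2.4

In the rest of this section the model is tame, so $\varepsilon\le2\cdot10^{-5}$.

Call $y$ *regular* if $\eta d_y\le\varepsilon$. In $\mathrm{CM}_n$ all vertices are regular. In $\mathrm{UG}_n$ the other vertices have degree greater than $J/\Delta$. There are thus fewer than $\Delta$ of them, and their volume is at most $J\le\varepsilon\ell$. If $x$ or $y$ is regular, the right side of (3.2) is at least $0.99/\ell$.

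The *exploration from $v$* starts with $v$ as the only reached vertex. Each step reveals the partner of a free half-edge at a reached vertex as close to $v$ as possible. If $\operatorname{vol}(B_k(v))\ge2t$, the exploration lasts at least $t$ steps, and these steps reach only vertices of $B_{k+1}(v)$.

**Lemma 5.1.** *Let $200L\le M\le\ell/1000$. Let $R$ be the current number of free half-edges at reached regular vertices. The probability that the exploration from $v$ makes $2M$ steps with $R<M$ throughout is at most $n^{-3}$.*

*Proof.* During such steps the reached regular vertices have volume at most $5M$. The unreached regular vertices therefore have volume at least $0.99\ell$, and each step hits one of them with probability at least $0.98$. Such a step increases $R$ by at least 1. Any other step decreases $R$ by at most 2. So $R$ can stay below $M$ only if more than $M/5$ steps are of the second kind. By Hoeffding's inequality, this has probability at most $e^{-M/40}\le n^{-3}$. ∎

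Fix $u,v$, a number $M$ as in Lemma 5.1, and $M'\le\ell/1000$ with $MM'\ge4\ell L$. We claim that, outside an event of probability $2n^{-3}$, for all $k,k'$,
$$\operatorname{vol}(B_k(v))\ge4M,\quad\operatorname{vol}(B_{k'}(u))\ge2M'\quad\Longrightarrow\quad\operatorname{dist}(u,v)\le k+k'+2.\tag{5.1}$$
Explore from $v$ until $R\ge M$. By Lemma 5.1 we may assume that this takes at most $2M$ steps, so the reached set $W$ lies in $B_{k+1}(v)$. If $u\notin W$, explore from $u$. Until $W$ is hit, each step hits it with probability at least $0.99M/\ell$, by (3.2). The probability that $M'$ steps all miss $W$ is at most $e^{-0.99MM'/\ell}\le n^{-3}$. This proves (5.1).

If $\eta\le\sigma$, apply (5.1) to all pairs, with $M=N/4$ and $M'=N/2$. If $\eta>\sigma$, apply it to $v=h$ and all $u$, with $k=0$, $M=\Delta/4$ and $M'=N/2$. In both cases a union bound gives Statement 2.4. ∎

### 5.3. Proof of Statement 2.5

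Set $p_0=10^4\max(\sigma,\eta)\le\frac1{10}$, and define
$$\theta_j=\sqrt{\eta/p_j},\qquad p_{j+1}=\min\big\{\tfrac14,\ (1-4\varepsilon)(1-3\theta_j)\Psi(p_j)\big\}.$$
Let $m$ be the first index with $p_m=\frac14$. Before this index, (2.1) gives $p_{j+1}\ge\frac32p_j$. Hence $\theta_j\le0.01$ and $\sum_{j<m}\theta_j\le0.06$. If $m>k_{\rm core}$, then (2.3) and Lemma 2.1 give $p_{k_{\rm core}}\ge c$. So in all cases
$$m\le k_{\rm core}+C.\tag{5.2}$$

A hub can be hit only once from a given vertex. To allow for this, we give less weight to half-edges at vertices of large degree. Put
$$w_j(d)=\frac{p_j}{1+\eta d}.$$
The discount costs little: for $d\ge3$,
$$1-(1-w_j(d))^{d-1}\ge(1-3\theta_j)\big(1-(1-p_j)^{d-1}\big).\tag{5.3}$$
If $\eta d\le\theta_j$, this follows from concavity. Otherwise,
$$(d-1)w_j(d)\ge\frac{2}{3\theta_j^2}\cdot\frac{\eta d}{1+\eta d}\ge\frac1{3\theta_j},$$
so the left side of (5.3) is at least $1-e^{-1/(3\theta_j)}\ge1-3\theta_j$.

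Let $M=K'L$, where $K'$ is a large absolute constant. By Statement 2.3(b) and Lemma 5.1, whp the following holds for every $v$. Within $2M$ steps, the exploration from $v$ attains $R\ge M$, and at that time all reached vertices lie in $B_{k_{\rm per}+C}(v)$.

Fix $v$ and condition on the exploration up to that time. Give the *label* $m$ to $M$ free half-edges at reached regular vertices. Then repeat the following step. Choose a free half-edge with a positive label, say $j+1$, and reveal its partner. If the partner lies at an unreached vertex $y$, give the label $j$ to the other $d_y-1$ half-edges of $y$.

Stop when the reached vertices have volume at least $N$, or when no free half-edge has a positive label. There are at most $N$ steps. By (5.2) and (2.4), all reached vertices lie in $B_{k_n+C}(v)$.

A free half-edge at $x$ with label $j$ has *weight* $w_j(d_x)$. Unlabeled half-edges have weight 0. Let $\Pi$ be the product of $1-\text{weight}$ over all free half-edges.

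Consider a step from a half-edge at $x$ with weight $w=w_{j+1}(d_x)$. It multiplies $\Pi$ by $X/(1-w)$, where:

- $X=(1-w_j(d_y))^{d_y-1}$ if an unreached vertex $y$ is hit;
- $X\le4/3$ otherwise, which has probability at most $2N/\ell$ by (3.1).

The reached vertices have volume less than $N$. So (3.2) and (5.3) give, conditionally on the past,
$$\mathbb E X\le1-\frac{(1-4\varepsilon)(1-3\theta_j)}{1+\eta d_x}\Big(\Psi(p_j)-\frac N\ell\Big)+\frac{2N}{3\ell}\le1-w+\frac{2N}\ell.$$
As $w\le\frac14$, each step multiplies the conditional mean of $\Pi$ by at most $1+3N/\ell$. Initially $\Pi\le e^{-M/5}$, because the labeled half-edges lie at regular vertices. The final value therefore satisfies
$$\mathbb E\,\Pi\le\exp(-M/5+3N^2/\ell)\le n^{-K'/5+3072}.$$

Suppose that we stop with volume less than $N$. Then fewer than $N$ half-edges have positive weight, and each weight is at most $p_0$. Hence
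$$\Pi\ge(1-p_0)^N\ge e^{-2p_0N}=n^{-64\cdot10^4}.$$
For $K'$ large, Markov's inequality shows that this has probability at most $n^{-2}$. A union bound over $v$ completes the proof. ∎

## 6. Upper bound in the presence of dominant hubs

We prove Statement 2.6. With $\kappa=10^{-5}/2$, we have
$$\operatorname{vol}(H)\ge J/2=d_*\Delta\ge\kappa\ell.$$
Call a vertex *heavy* if its degree exceeds $D=L^7$. Since $\Delta^2\ge J$, the vertex $h$ is heavy.

In this section a step *processes* a vertex, which means that it reveals all its neighbors. Given the past, the graph induced on the unprocessed vertices is uniform with its residual degrees $r_y$. So Lemma 3.3 applies to it.

Until $h$ is reached, it has the largest residual degree, namely $\Delta$. By (3.5), processing $x$ then reaches $h$ with probability at least
$$\frac{r_x\Delta}{\ell+r_x\Delta}.\tag{6.1}$$
Call the step *promising* if $r_x\ge d_*/3$. In that case (6.1) is at least $\kappa/4$. Let $m=12L/\kappa$. For any rule for choosing the vertices to process,
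$$\mathbb P(m\text{ promising steps are made without reaching }h)\le n^{-3}.\tag{6.2}$$

### 6.1. Heavy vertices

**Lemma 6.1.** *Whp every heavy vertex is within distance 2 of $h$.*

*Proof.* Fix a heavy vertex $x\ne h$. We show that $\operatorname{dist}(x,h)>2$ has probability at most $2n^{-3}$.

Suppose that $d_*\ge4m$, so that $2m\Delta\le J/4$. Apply (3.4) with $Y=H\setminus\{x\}$. For $i<2m$ we have $V-i\Delta\ge J/4$, and hence
$$\mathbb P(X=i)\le\frac{2m\,\ell}{(D-2m)J/4}\,\mathbb P(X=i+1)\le\frac1L\,\mathbb P(X=i+1).$$
So $x$ has fewer than $m$ neighbors in $H$ with probability at most $mL^{-m}\le n^{-3}$. Otherwise, process $x$ and then $m$ of these neighbors, stopping if $h$ is reached. Each of them has residual degree at least $d_*-m\geq d_*/3$ when processed, so (6.2) applies.

Suppose instead that $d_*<4m$, so that $\Delta\ge\kappa\ell/(4m)$. By (6.1), every step with positive residual degree reaches $h$ with probability at least $\kappa/(8m)$. Thus $m'=L^3$ such steps all miss $h$ with probability at most $n^{-3}$. After processing $x$, we can find $m'$ such steps among its neighbors, as follows.

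- If $m'$ neighbors of $x$ have degree greater than $m'$, process them.
- Otherwise, more than $D-m'\ge m'(m'+1)$ neighbors have degree at most $m'$. Repeatedly process one of these that is adjacent to no processed vertex other than $x$. Each step rules out at most $m'+1$ candidates. ∎

### 6.2. Proof of Statement 2.6

Choose a constant $K$ such that, with $t=KL/2$,
$$\mathbb P\big(\mathrm{Bin}(t,\kappa/3)\le m\big)\le n^{-3}.$$
Let $k=k_{\rm per}+C_K$, as in Statement 2.3. By Lemma 6.1, it suffices to show that whp every ball $B_{k+3}(v)$ contains a heavy vertex.

Fix $v$ and process vertices in breadth-first order from $v$. Consider one of the first $t$ steps, which processes $x$ with $r_x\ge1$, and suppose that no heavy vertex has been reached. The reached vertices then have volume at most $(tD+1)D=o(\ell)$.

Let $Y$ be the set of unprocessed vertices, other than $x$, with residual degree at least $d_*$. This subset of $H$ contains every unreached vertex of $H$, so its residual volume is at least $\kappa\ell/2$. By (3.5), the step reveals an edge to $H$ with probability at least $\kappa/3$. Hence the following event has probability at most $n^{-3}$:

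$(\ast)$ the first $t$ steps have positive residual degrees and reach no heavy vertex, and at most $m$ of them reveal an edge to $H$.

Now suppose that the conclusions of Statement 2.3 hold and that $B_{k+3}(v)$ contains no heavy vertex. Then $B_{k+2}(v)$ spans at most one edge outside the breadth-first tree. This has three consequences.

- Every $x\in B_{k+2}(v)$ has residual degree at least $d_x-2\ge d_x/3$ when it is processed.
- We have $|B_{k+1}(v)|\ge\operatorname{vol}(B_k(v))/2\ge t$, so the first $t$ steps process vertices of $B_{k+1}(v)$.
- With at most one exception, the edges revealed in these steps lead to distinct new vertices.

So either $(\ast)$ occurs, or $B_{k+2}(v)$ contains $m$ vertices of $H$. In the second case, processing $B_{k+2}(v)$ involves $m$ promising steps and does not reach $h$. By (6.2), this has probability at most $n^{-3}$. A union bound over $v$ completes the proof. ∎

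This completes the proofs of Theorems 1.1 and 1.3.

## 7. Evaluation of $k_n$

*Proof of Corollary 1.2.* The vertices of degree at least $\ell/(2n)$ have volume at least $\ell/2$. By (2.2),
$$\Lambda(\sigma)\ge\Psi(\sigma)\ge\frac16\min\Big(1,\frac{\sigma\ell}{2n}\Big)\ge\frac1{12}\sqrt{L/n}.$$
Moreover $\Lambda(s)\ge(d-1)s$, and $g^k(1-\sigma)\le\exp(-\Lambda^k(\sigma))$. Hence $k_n\le2+\log_{d-1}(12\sqrt{nL})$. The claim follows from the upper bound in Theorem 1.1. ∎

*Proof of Corollary 1.4.* Here constants may depend on those in the assumptions. In both cases the degrees have a bounded moment of some order greater than one. So $\ell\asymp n$, and $J=o(\ell)$ by Hölder's inequality. Since
$$(d_{\min}-1)s\le\Lambda(s)\le(d_{\min}-1)s+C,$$
we have $k_{\rm per}=\log L/\log(d_{\min}-1)+O(1)$. By (2.4), it remains to find $k_{\rm core}$. Let $p_j=\Psi^j(\sigma)$. This sequence grows at least geometrically until it exceeds $1/2$.

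(a) We have $\nu p(1-Cp^\gamma)\le\Psi(p)\le\nu p$. The relative errors are summable along $(p_j)$, so $p_j\asymp\nu^j\sigma$ until $p_j$ exceeds a small constant. Thus $k_{\rm core}=\log(1/\sigma)/\log\nu+O(1)$.

(b) We have $\nu\asymp\Delta^{3-\tau}$. For $p\le1/\Delta$,
$$\nu p(1-p\Delta/2)\le\Psi(p)\le\nu p.$$
If $\sigma\le1/\Delta$, the argument in (a) shows that $p_j$ first exceeds $1/\Delta$ after $\log(1/\sigma)/\log\nu+O(1)$ steps. At that time
$$(\tau-2)\log\Delta-C\le\log(1/p_j)\le\log\Delta.$$
If $\sigma>1/\Delta$, then $\log(1/p_0)\asymp\log\Delta$ and $\log(1/\sigma)/\log\nu=O(1)$.

For $p\ge1/\Delta$, (2.2) gives $\Psi(p)\asymp p^{\tau-2}$. Therefore
$$\log(1/p_{j+1})=(\tau-2)\log(1/p_j)+O(1),$$
and a further $\log\log\Delta/|\log(\tau-2)|+O(1)$ steps are needed to reach $1/2$.

In both (a) and (b), substituting $2\log(1/\sigma)=\log(n/\log n)+O(1)$ gives the stated formula. ∎
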